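\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{fullpage}

\newcommand{\riem}{\Sigma}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ah}{\mathcal{A}_{\mathrm{harm}}}
\newcommand{\Dh}{\mathcal{D}_{\mathrm{harm}}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\ol}{\overline}
\newcommand{\dbar}{\overline{\partial}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short derivation of the scattering matrix]{Scattering on Riemann surfaces: a short derivation of the scattering matrix and its unitarity}
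\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Schippers and Staubach that the scattering of harmonic one-forms through a system of quasicircles on a compact Riemann surface is governed by a unitary matrix of Schiffer operators. The form of the matrix comes from one application of Stokes' theorem. It is unitary because it matches up the summands of two Hodge decompositions isometrically. No assumption on genus or connectedness is needed. We also prove the converse, and recover the isomorphism theorem and norm bound for the generalized period mapping.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

Let a compact Riemann surface $\sR$ be cut into two pieces $\riem_1$ and $\riem_2$ along a finite union $\Gamma$ of disjoint quasicircles. E. Schippers and W. Staubach \cite{SS_long,SS_II} study pairs of $L^2$ harmonic one-forms on the pieces which share their boundary values, and whose cohomology is prescribed by a harmonic one-form on $\sR$. Such data are called compatible triples. The main theorem of \cite{SS_II} (Theorem 3.24 there, with Theorem 3.25 for genus zero) says that the holomorphic and anti-holomorphic parts of a compatible triple are related by an explicit matrix of Schiffer operators, and that this matrix is unitary.

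Their proof, which is the only one we know in this generality, decomposes the forms according to a homology basis adapted to $\Gamma$, with corrections by harmonic measures. It then uses the jump formula, the adjoint identities, and the description of the kernels and images of the Schiffer operators from \cite{SS_I}. It also relies on the bounded overfare theory of \cite{SS_functions,SS_forms}. The proof given here uses none of these results. Its ingredients are Green's function, Stokes' theorem, Weyl's lemma and the Hodge decomposition of $\sR$.

\subsection{Scattering matrix and unitarity}

We treat the two forms as a single form $\omega$ on $\sR$, and make two observations.

First, for $z\notin\Gamma$, the $z$-derivative of Green's function of $\sR$ is harmonic across $\Gamma$. It is therefore an admissible test function in the condition that the boundary values of $\omega$ agree. When Stokes' theorem is applied to its product with $\omega$, the contributions of $\Gamma$ cancel and only a residue at $z$ is left. The resulting identity is the scattering relation.

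Second, an $L^2$ form which is holomorphic off $\Gamma$ can be written $\partial u+\xi$, where $u$ is a Sobolev function on $\sR$ and $\xi$ is holomorphic on $\sR$. In these terms the scattering matrix turns out to be
\[ (\partial u+\xi,\ \ol{\eta})\longmapsto(\dbar u+\ol{\eta},\ \xi). \]
It is unitary because $\|\partial u\|=\|\dbar u\|$.

\subsection{Grunsky operators and the Beurling transform}

Both observations have antecedents. The use of a derivative of Green's function as a Cauchy kernel goes back to H. Royden \cite{Royden}. Our Lemma \ref{le:cauchy} is a Cauchy--Pompeiu formula for such a kernel, and one-sided computations of the same kind appear in \cite{SS_Plemelj,SS_I}.

In the plane, the Schiffer operators are restrictions of the Beurling transform, as is pointed out in \cite{SS_Plemelj}. S. Bergman and M. Schiffer \cite{BS} obtained the Grunsky inequalities from a norm identity for these operators. A. Baranov and H. Hedenmalm \cite{BH} derived the inequalities from the unitarity of the Beurling transform, and our second observation is this mechanism on a compact surface. For one quasicircle in the sphere, unitarity of the full matrix is the generalized Grunsky equality, as used by L. Takhtajan and L.-P. Teo \cite{TT}.

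The supplementary Lemma \ref{le:sewing} is a version of the familiar Sobolev extension and removability properties of quasicircles (compare P. Jones \cite{Jones}). The use we make of it is closely related to the theorem of S. Nag and D. Sullivan \cite{NS} that quasisymmetries act symplectically.

\subsection{Outline}

Section \ref{se:prelim} contains the definitions. The main theorem is proved in Sections \ref{se:cauchy} and \ref{se:unitarity}, and nothing after that point is needed for it. In Section \ref{se:overfare} we prove the converse and treat forms related by exact overfare, which is how the genus zero case is phrased in \cite{SS_II}. Section \ref{se:period} is an application to the period mapping.

\section{Preliminaries}\label{se:prelim}

\subsection{About this section}

We recall the setting of \cite{SS_II} and the classical facts that we use. Throughout, $\sR$ is a compact Riemann surface and $\Gamma=\Gamma_1\cup\dots\cup\Gamma_n$ is a union of disjoint quasicircles. That is, each $\Gamma_k$ has a neighbourhood with a biholomorphism onto a plane domain, taking $\Gamma_k$ to the image of $\mathbb{S}^1$ under a quasiconformal map of the plane. In particular $\Gamma$ has zero area. The set $\sR\setminus\Gamma$ is the disjoint union of open sets $\riem_1$ and $\riem_2$, which lie on opposite sides of each $\Gamma_k$. Neither is assumed to be connected.

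\subsection{Function spaces and the Hodge decomposition}

One-forms on an open set $U$ carry the inner product $\iint_U\omega\wedge\ast\ol{\omega'}$. We write $\cA(U)$ for the $L^2$ holomorphic one-forms and $\Ah(U)=\cA(U)\oplus\ol{\cA(U)}$ for the $L^2$ harmonic one-forms. The harmonic functions $h$ with $dh\in L^2$ form the space $\Dh(U)$.

Since $\Gamma$ has zero area, a pair of $L^2$ forms $\omega_j$ on $\riem_j$, $j=1,2$, is the same thing as one $L^2$ form on $\sR$. We denote that form by dropping the subscript. In particular $\cA(\riem_1)\oplus\cA(\riem_2)=\cA(\sR\setminus\Gamma)$.

Let $W^{1,2}(\sR)$ be the usual Sobolev space. By Stokes' theorem and the density of smooth functions,
\begin{equation}\label{eq:stokes}
 \iint_{\sR} df\wedge(du+\zeta)=0,\qquad f,u\in W^{1,2}(\sR),\quad \zeta\in\Ah(\sR).
\end{equation}
Taking $f=\ol{u}$ and $\zeta=0$ gives
\begin{equation}\label{eq:norms}
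 \|\partial u\|=\|\dbar u\|.
\end{equation}
The Hodge decomposition says that every $L^2$ form $\alpha$ of type $(1,0)$ on $\sR$ is an orthogonal sum
\begin{equation}\label{eq:hodge}
 \alpha=\partial u+\xi,\qquad u\in W^{1,2}(\sR),\quad \xi\in\cA(\sR),
\end{equation}
where $u$ is smooth if $\alpha$ is. For smooth forms see \cite[\S19]{Forster}. The general case follows by density, \eqref{eq:norms} and the Poincar\'e inequality.

\subsection{Green's function and the Schiffer operators}

Green's function $\mathscr{G}(w;z,q)$ of $\sR$ is harmonic in $w$ apart from the singularities $-\log|w-z|$ and $\log|w-q|$, and is normalized to vanish at a base point \cite{Royden}. Fix a local coordinate near $z$, take $q$ and the base point different from $z$, and put
\[ F_z(w)=\frac{\partial\mathscr{G}}{\partial z}(w;z,q). \]
The singularity at $q$ disappears on differentiation. Thus $F_z$ is harmonic on $\sR\setminus\{z\}$, and
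\begin{equation}\label{eq:pole}
 F_z(w)-\frac{1}{2(w-z)}\quad\text{is harmonic near } w=z.
\end{equation}
The Schiffer and Bergman kernels are
\[ L(z,w)=\frac{1}{\pi i}\,\partial_wF_z(w)\,dz,\qquad K(z,w)=-\frac{1}{\pi i}\,\dbar_wF_z(w)\,dz. \]
As forms in $w$, the first is holomorphic on $\sR\setminus\{z\}$ and the second is anti-holomorphic on all of $\sR$. For $L^2$ forms $\alpha,\beta$ of type $(1,0)$ on $\sR$ set
\[ \bT\ol{\beta}(z)=\lim_{\epsilon\to0}\iint_{\sR\setminus D_\epsilon}L(z,w)\wedge\ol{\beta(w)},\qquad
   \bS\alpha(z)=\iint_{\sR}K(z,w)\wedge\alpha(w), \]
the former wherever the limit exists. Here $D_\epsilon=\{|w-z|<\epsilon\}$, and the wedge products and integrals are taken in $w$.

The Schiffer operator $\bT_{j,k}$ extends an element of $\ol{\cA(\riem_j)}$ by zero, applies $\bT$, and restricts the result to $\riem_k$. The operator $\bS_j$ extends an element of $\cA(\riem_j)$ by zero and applies $\bS$. Restriction from $\cA(\sR)$ to $\cA(\riem_j)$ is denoted by $\bR_j$. Conjugate operators are defined by $\ol{\bT}\alpha=\ol{\bT\ol{\alpha}}$, and so on. We do not assume any mapping properties of $\bT$ or $\bS$; these will come out of the proof.

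\subsection{Boundary values and compatible triples}

A collar of $\Gamma_k$ in $\riem_j$ is a one-sided neighbourhood $U_j$ of $\Gamma_k$ with a biholomorphism $\phi_j:U_j\to\{r_0<|z|<1\}$ which extends homeomorphically to take $\Gamma_k$ onto $\mathbb{S}^1$. For $\omega_j\in\Ah(\riem_j)$ and $H\in\Dh(U_j)$, put
\[ \int_{\partial_k\riem_j}H\omega_j=\lim_{r\nearrow1}\int_{|\phi_j|=r}H\omega_j, \]
with the curves oriented as the boundary of $\riem_j$. The limit exists by Stokes' theorem, because $dH\wedge\omega_j$ is integrable.

Functions $H_j\in\Dh(U_j)$, $j=1,2$, have \emph{the same CNT (conformally non-tangential) boundary values} if there are Borel sets $E_j\subset\mathbb{S}^1$ of logarithmic capacity zero with the following property. For each $p\in\Gamma_k$ outside $\phi_1^{-1}(E_1)\cup\phi_2^{-1}(E_2)$, the non-tangential limits of $H_j\circ\phi_j^{-1}$ at $\phi_j(p)$ exist and are equal. This is obviously so if $H_1$ and $H_2$ are restrictions of one function harmonic across $\Gamma_k$, which is the only case needed for the main theorem.

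\begin{definition}[{\cite[Definitions 3.10 and 3.13]{SS_II}}]\label{de:compatible}
Let $\omega_j=\alpha_j+\ol{\beta}_j$ and $\zeta=\xi+\ol{\eta}$, where $\alpha_j,\beta_j\in\cA(\riem_j)$ and $\xi,\eta\in\cA(\sR)$. The triple $(\omega_1,\omega_2,\zeta)$ is \emph{compatible} if
\begin{enumerate}
 \item for every $k$, and all $H_j\in\Dh(U_j)$ on collars of $\Gamma_k$ with the same CNT boundary values,
 \[ \int_{\partial_k\riem_1}H_1\omega_1+\int_{\partial_k\riem_2}H_2\omega_2=0; \]
 \item $\omega_j-\zeta$ is exact on $\riem_j$ for $j=1,2$;
 \item $\bS\alpha=\xi$ and $\bS\beta=\eta$.
\end{enumerate}
\end{definition}

\begin{remark}
We have only written out the notation of \cite{SS_II}. There the boundary value $[\omega_j]$ is identified with the functional $H\mapsto\int_{\partial_k\riem_j}H\omega_j$ on CNT boundary values, and the partial overfare $\mathbf{O}'$ is defined as minus the transpose of the identification of CNT boundary values from the two sides. So (1) is the equation $\mathbf{O}'(\partial_k\riem_2,\partial_k\riem_1)[\omega_2]=[\omega_1]$. Condition (3) is the equation $\bS_1^{\mathrm h}\omega_1+\bS_2^{\mathrm h}\omega_2=\zeta$, split into its holomorphic and anti-holomorphic parts.
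\end{remark}

Each of the three conditions is preserved by complex conjugation of the triple.

\section{Scattering}\label{se:scattering}

\subsection{About this section}

We first prove a Cauchy formula for closed forms. Applied to a compatible triple it gives the scattering relation. Applied to smooth forms it computes $\bT$ and $\bS$ in the Hodge decomposition, which gives unitarity.

\subsection{A Cauchy formula for closed forms}\label{se:cauchy}

\begin{lemma}\label{le:cauchy}
Let $\omega=\alpha+\ol{\beta}$, with $\alpha$ and $\beta$ of type $(1,0)$. Assume that either
\begin{enumerate}
 \item[(a)] $\omega$ is smooth and closed on $\sR$, or
 \item[(b)] $\omega\in\Ah(\sR\setminus\Gamma)$ satisfies condition \emph{(1)} of Definition \ref{de:compatible}.
\end{enumerate}
Then, on $\sR$ in case \emph{(a)} and on $\sR\setminus\Gamma$ in case \emph{(b)},
\begin{equation}\label{eq:cauchy}
 \alpha=-\bT\ol{\beta}+\bS\alpha,\qquad \ol{\beta}=-\ol{\bT}\alpha+\ol{\bS\beta}.
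\end{equation}
\end{lemma}

\begin{proof}
Fix $z$, not on $\Gamma$ in case (b), and let $\epsilon$ be small. Apply Stokes' theorem to $F_z\omega$ outside $D_\epsilon$. In case (b), do so on the regions cut off by the curves $|\phi_j|=r$ and let $r\nearrow1$. This gives
\[ \iint_{\sR\setminus D_\epsilon}dF_z\wedge\omega=-\int_{\partial D_\epsilon}F_z\omega
 +\sum_{k=1}^n\left(\int_{\partial_k\riem_1}F_z\omega_1+\int_{\partial_k\riem_2}F_z\omega_2\right), \]
where the sum is absent in case (a). In case (b) it vanishes by (1), since $F_z$ is harmonic across $\Gamma$.

Write $\alpha=a(w)\,dw$ near $z$. By \eqref{eq:pole}, and since $\int_{\partial D_\epsilon}d\bar w/(w-z)=0$, the integral over $\partial D_\epsilon$ tends to $\pi i\,a(z)$ as $\epsilon\to0$. On the left we have
\[ dF_z\wedge\omega=\partial F_z\wedge\ol{\beta}+\dbar F_z\wedge\alpha. \]
Multiplying by $dz/(\pi i)$ and letting $\epsilon\to0$, we find that $\bT\ol{\beta}(z)$ exists and that $\bT\ol{\beta}(z)-\bS\alpha(z)=-\alpha(z)$. This is the first identity. For the second, apply the first to $\ol{\omega}$ and conjugate.
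\end{proof}

Let $\mathcal{E}$ be the space of those $u\in W^{1,2}(\sR)$ which are harmonic off $\Gamma$. By Weyl's lemma, $\partial u$ is holomorphic on an open set exactly when $u$ is harmonic there. Hence \eqref{eq:hodge} and its conjugate restrict to orthogonal decompositions
\begin{equation}\label{eq:split}
 \cA(\sR\setminus\Gamma)=\partial\mathcal{E}\oplus\cA(\sR),\qquad
 \ol{\cA(\sR\setminus\Gamma)}=\dbar\mathcal{E}\oplus\ol{\cA(\sR)}.
\end{equation}

\begin{lemma}\label{le:action}
Let $\alpha=\partial u+\xi$ with $u\in\mathcal{E}$ and $\xi\in\cA(\sR)$. Then $\bS\alpha=\xi$, and $\ol{\bT}\alpha=-\dbar u$ on $\sR\setminus\Gamma$.
\end{lemma}

\begin{proof}
Since $K(z,\cdot)$ is anti-holomorphic on $\sR$, \eqref{eq:stokes} gives $\bS\partial v(z)=\iint_{\sR}K(z,\cdot)\wedge dv=0$ for every $v\in W^{1,2}(\sR)$. The first identity in \eqref{eq:cauchy} with $\omega=\xi$ gives $\bS\xi=\xi$. Thus $\bS\alpha=\xi$.

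If $v$ is smooth and $\xi'\in\cA(\sR)$, the second identity in \eqref{eq:cauchy} with $\omega=dv+\xi'$ gives
\begin{equation}\label{eq:smooth}
 \ol{\bT}(\partial v+\xi')=-\dbar v,
\end{equation}
because $\bS\partial\ol{v}=0$. Now fix $z\notin\Gamma$ and a disk $D$ about $z$ whose closure misses $\Gamma$. Using a cut-off function, choose smooth $(1,0)$-forms $\alpha^{(m)}$ on $\sR$ which equal $\alpha$ on $D$ and converge to $\alpha$ in $L^2$. Write $\alpha^{(m)}=\partial u_m+\xi_m$ as in \eqref{eq:hodge}. By \eqref{eq:norms},
\[ \|\dbar u_m-\dbar u\|=\|\partial u_m-\partial u\|\leq\|\alpha^{(m)}-\alpha\|\to0. \]
The functions $u_m$ and $u$ are harmonic on $D$, so $\dbar u_m(z)\to\dbar u(z)$ by the mean value property. Also $\ol{\bT}(\alpha^{(m)}-\alpha)(z)\to0$ by the Cauchy--Schwarz inequality, since $L(z,\cdot)$ is square integrable outside $D$. So we may pass to the limit at $z$ in the identity $\ol{\bT}\alpha^{(m)}=-\dbar u_m$ given by \eqref{eq:smooth}.
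\end{proof}

\subsection{The scattering matrix and its unitarity}\label{se:unitarity}

The following is \cite[Theorem 3.24]{SS_II}, without the assumptions made there that $\riem_2$ is connected and the genus is non-zero.

\begin{theorem}[Scattering matrix]\label{th:main}
The matrix
\[ \bM=\begin{pmatrix}
 -\ol{\bT}_{1,1}&-\ol{\bT}_{2,1}&\ol{\bR}_1\\
 -\ol{\bT}_{1,2}&-\ol{\bT}_{2,2}&\ol{\bR}_2\\
 \bS_1&\bS_2&0\end{pmatrix} \]
is a unitary operator from $\cA(\riem_1)\oplus\cA(\riem_2)\oplus\ol{\cA(\sR)}$ onto $\ol{\cA(\riem_1)}\oplus\ol{\cA(\riem_2)}\oplus\cA(\sR)$. If $(\alpha_1+\ol{\beta}_1,\alpha_2+\ol{\beta}_2,\xi+\ol{\eta})$ is a compatible triple, then
\begin{equation}\label{eq:scattering}
 \begin{pmatrix}\ol{\beta}_1\\ \ol{\beta}_2\\ \xi\end{pmatrix}
 =\bM\begin{pmatrix}\alpha_1\\ \alpha_2\\ \ol{\eta}\end{pmatrix}.
\end{equation}
\end{theorem}

\begin{proof}
With the first two components merged into one form, the definition of $\bM$ reads
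\[ \bM(\alpha,\ol{\eta})=(-\ol{\bT}\alpha+\ol{\eta},\ \bS\alpha). \]
For a compatible triple we have $\bS\alpha=\xi$ and $\bS\beta=\eta$, and so Lemma \ref{le:cauchy} gives $\ol{\beta}=-\ol{\bT}\alpha+\ol{\eta}$. This proves \eqref{eq:scattering}.

By Lemma \ref{le:action}, for all $u\in\mathcal{E}$ and $\xi,\eta\in\cA(\sR)$,
\begin{equation}\label{eq:swap}
 \bM(\partial u+\xi,\ \ol{\eta})=(\dbar u+\ol{\eta},\ \xi).
\end{equation}
By \eqref{eq:split}, the argument on the left is a general element of the domain, and the right side is a general element of the target. By \eqref{eq:split} and \eqref{eq:norms}, both have squared norm $\|\partial u\|^2+\|\xi\|^2+\|\eta\|^2$. Hence $\bM$ is a surjective isometry.
\end{proof}

\begin{remark}
Condition (2) of Definition \ref{de:compatible} was not used. The proof applies without change when the $\Gamma_k$ are any Jordan curves of zero area with collars on both sides.
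\end{remark}

\subsection{Exact overfare and the converse}\label{se:overfare}

A form $\omega_1$ is an \emph{exact overfare} of $\omega_2$ if $\omega_j=dh_j$ for functions $h_j\in\Dh(\riem_j)$ with the same CNT boundary values on every $\Gamma_k$. For connected $\riem_2$ this is the relation $\omega_1=\mathbf{O}^{\mathrm e}\omega_2$ of \cite{SS_II}. To compare it with compatibility we use three standard properties of plane quasiconformal maps \cite{AIM,LV}.
\begin{enumerate}
 \item[(Q1)] Composition with a quasiconformal map preserves $W^{1,2}_{\mathrm{loc}}$ and changes Dirichlet integrals by at most a bounded factor.
 \item[(Q2)] A quasiconformal map between one-sided neighbourhoods of $\mathbb{S}^1$, which extends homeomorphically to take $\mathbb{S}^1$ onto itself, extends quasiconformally across $\mathbb{S}^1$ by reflection.
 \item[(Q3)] A quasiconformal map $\psi$ and its inverse are locally H\"older continuous. Locally there is a constant $C$ such that $|x-a|\le|x-b|$ implies $|\psi(x)-\psi(a)|\le C|\psi(x)-\psi(b)|$.
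\end{enumerate}

\begin{lemma}\label{le:sewing}
\emph{(a)} Let $H_j\in\Dh(U_j)$ have the same CNT boundary values on $\Gamma_k$. Then the function $H$ which equals $H_j$ on $U_j$ is in $W^{1,2}$ on a neighbourhood of $\Gamma_k$.

\emph{(b)} Every $h\in\Dh(\riem_j)$ extends to an element of $W^{1,2}(\sR)$.
\end{lemma}

\begin{proof}
By the definition of a quasicircle, there is a quasiconformal map $\Phi$ from a thin annulus $N=\{1/\rho<|z|<\rho\}$ onto a neighbourhood of $\Gamma_k$, with $\Phi(\mathbb{S}^1)=\Gamma_k$. Label the two components $N_j$ of $N\setminus\mathbb{S}^1$ so that $\Phi(N_j)\subset U_j$.

(a) By (Q1), the continuous function $v_j=H_j\circ\Phi$ has finite Dirichlet integral on the round annulus $N_j$. Hence $v_j\in W^{1,2}(N_j)$, and its trace on $\mathbb{S}^1$ is its radial limit almost everywhere.

By (Q2), $\psi=\phi_j\circ\Phi$ extends quasiconformally across $\mathbb{S}^1$. It takes radial approach to non-tangential approach. Indeed, let $a\in\mathbb{S}^1$, let $x=ta$ with $t$ near $1$, and let $\psi(b)$ be the point of $\mathbb{S}^1$ nearest to $\psi(x)$. Then $b\in\mathbb{S}^1$ is near $a$ and $|x-a|\leq|x-b|$, so (Q3) gives
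\[ |\psi(x)-\psi(a)|\le C\operatorname{dist}(\psi(x),\mathbb{S}^1). \]
The exceptional set $E_j$ has capacity zero, hence Hausdorff dimension zero \cite[Chapter 10]{Pommerenke}. By H\"older continuity, $\psi^{-1}(E_j)$ has zero length. So for almost every $a\in\mathbb{S}^1$, the radial limit of $v_j$ at $a$ is the CNT boundary value of $H_j$ at $\Phi(a)$. Thus $v_1$ and $v_2$ have equal traces, and $H\circ\Phi\in W^{1,2}(N)$. Now apply (Q1) to $\Phi^{-1}$.

(b) As in (a), $h\circ\Phi\in W^{1,2}(N_j)$. Extend this function to $N$ by the reflection $z\mapsto1/\bar z$, compose with $\Phi^{-1}$, and cut off smoothly on the side of $\Gamma_k$ opposite to $\riem_j$. Do this for each $k$.
\end{proof}

\begin{theorem}\label{th:converse}
For $\omega_j=\alpha_j+\ol{\beta}_j\in\Ah(\riem_j)$ and $\zeta=\xi+\ol{\eta}\in\Ah(\sR)$, the following are equivalent:
\begin{enumerate}
 \item[(i)] $(\omega_1,\omega_2,\zeta)$ is compatible;
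 \item[(ii)] equation \eqref{eq:scattering} holds;
 \item[(iii)] $\omega=du+\zeta$ for some $u\in\mathcal{E}$.
\end{enumerate}
They hold whenever $\omega_1-\zeta|_{\riem_1}$ is an exact overfare of $\omega_2-\zeta|_{\riem_2}$.
\end{theorem}

\begin{proof}
Theorem \ref{th:main} shows that (i) implies (ii). Assume (ii), and write $\alpha=\partial u+\xi'$ as in \eqref{eq:split}. Then \eqref{eq:swap} gives $\xi'=\xi$ and $\ol{\beta}=\dbar u+\ol{\eta}$, which is (iii).

Assume (iii). Condition (2) of compatibility is clear. Condition (3) follows from Lemma \ref{le:action}, since $\alpha=\partial u+\xi$ and $\beta=\partial\ol{u}+\eta$. For (1), let $H$ be as in Lemma \ref{le:sewing}(a). Let $\chi$ be a smooth function equal to $1$ near $\Gamma_k$, with support so close to $\Gamma_k$ that $\chi H\in W^{1,2}(\sR)$. Stokes' theorem on each side, followed by \eqref{eq:stokes}, gives
\[ \int_{\partial_k\riem_1}H_1\omega_1+\int_{\partial_k\riem_2}H_2\omega_2=\iint_{\sR}d(\chi H)\wedge(du+\zeta)=0. \]

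Finally, suppose that $\omega_j-\zeta=dh_j$, where $h_1$ and $h_2$ have the same CNT boundary values. By Lemma \ref{le:sewing}(a) they form an element of $\mathcal{E}$, so (iii) holds.
\end{proof}

In genus zero $\cA(\sR)=\{0\}$, so the last row and column of $\bM$ disappear. Theorems \ref{th:main} and \ref{th:converse} with $\zeta=0$ then give \cite[Theorem 3.25]{SS_II}.

\begin{corollary}[Genus zero]
Let $\sR$ have genus zero, and let $\alpha_1+\ol{\beta}_1$ be an exact overfare of $\alpha_2+\ol{\beta}_2$. Then
\[ \begin{pmatrix}\ol{\beta}_1\\ \ol{\beta}_2\end{pmatrix}
 =\begin{pmatrix}-\ol{\bT}_{1,1}&-\ol{\bT}_{2,1}\\ -\ol{\bT}_{1,2}&-\ol{\bT}_{2,2}\end{pmatrix}
 \begin{pmatrix}\alpha_1\\ \alpha_2\end{pmatrix}, \]
where the matrix is a unitary operator.
\end{corollary}

\section{The period mapping}\label{se:period}

\subsection{Assumptions in this section}

We now assume that $\riem_2$ is connected, and that $\riem_1$ consists of $n$ simply connected domains, bounded by $\Gamma_1,\dots,\Gamma_n$ respectively. Let $\cA^{\mathrm{se}}(\riem_2)$ be the closed subspace of semi-exact forms in $\cA(\riem_2)$, that is, those with zero period around each boundary curve.

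\subsection{The isomorphism and the norm bound}

For $x=(\ol{\gamma},\tau)\in\ol{\cA(\riem_1)}\oplus\cA(\sR)$, Schippers and Staubach define
\[ \Theta x=-\bT_{1,2}\ol{\gamma}+\bR_2\tau,\qquad
   \Upsilon x=(-\bT_{1,1}\ol{\gamma}+\bR_1\tau,\ \ol{\bS}_1\ol{\gamma}). \]
The operator $\Upsilon$ is their generalized period map.

\begin{theorem}\label{th:period}
The map $\Theta$ is an isomorphism onto $\cA^{\mathrm{se}}(\riem_2)$, and $\|\Upsilon\|<1$. Each $\alpha_2\in\cA^{\mathrm{se}}(\riem_2)$ belongs to exactly one compatible triple $(\omega_1,\alpha_2,\zeta)$, and $(\omega_1,\zeta)=x+\Upsilon x$ for $x=\Theta^{-1}\alpha_2$.
\end{theorem}

\begin{proof}
The components of $\Theta x$ and $\Upsilon x$ are the three components of $\ol{\bM}(\ol{\gamma},0,\tau)$. By unitarity,
\begin{equation}\label{eq:pythagoras}
 \|\Theta x\|^2+\|\Upsilon x\|^2=\|x\|^2.
\end{equation}
By Theorem \ref{th:converse} applied to the conjugate triple, $(\alpha_1+\ol{\gamma},\alpha_2,\tau+\ol{\eta})$ is compatible if and only if $\alpha_2=\Theta x$ and $(\alpha_1,\ol{\eta})=\Upsilon x$. So the preimages of $\alpha_2\in\cA(\riem_2)$ under $\Theta$ correspond to the compatible triples $(\omega_1,\alpha_2,\zeta)$.

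The first homology group of $\sR$ is that of $\riem_2$ modulo the boundary classes. Hence there is a $\zeta\in\Ah(\sR)$ with $\alpha_2-\zeta$ exact if and only if $\alpha_2$ is semi-exact, and this $\zeta$ is unique. In that case, extend a primitive of $\alpha_2-\zeta$ to $u\in W^{1,2}(\sR)$ by Lemma \ref{le:sewing}(b). By Dirichlet's principle we can subtract an element of $W^{1,2}_0(\riem_1)$ so that $u\in\mathcal{E}$. Then $du+\zeta$ gives a compatible triple.

Two such triples differ by a compatible triple $(\omega_1,0,0)$. For this difference there is a $v\in\mathcal{E}$ with $dv=\omega_1$ on $\riem_1$ and $dv=0$ on $\riem_2$. The components of $\riem_1$ are simply connected, so by Lemma \ref{le:sewing}(b) we have $\ast\ol{\omega}_1=df$ on $\riem_1$ for some $f\in W^{1,2}(\sR)$. By \eqref{eq:stokes}, $\|\omega_1\|^2=\iint_{\sR}dv\wedge df=0$.

Thus $\Theta$ is a bounded bijection onto $\cA^{\mathrm{se}}(\riem_2)$. By the open mapping theorem it is bounded below, and \eqref{eq:pythagoras} gives $\|\Upsilon\|<1$.
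\end{proof}

By the last assertion of Theorem \ref{th:converse}, the pair $(\omega_1,\zeta)$ is the augmented overfare of $\alpha_2$ defined in \cite{SS_II}. Theorem \ref{th:period} therefore contains \cite[Theorems 4.1--4.3]{SS_II}.

\begin{thebibliography}{99}

\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, \emph{Elliptic partial differential equations and quasiconformal mappings in the plane}, Princeton University Press, 2009.

\bibitem{BH} A. Baranov and H. Hedenmalm, \emph{Boundary properties of Green functions in the plane}, Duke Math. J. \textbf{145} (2008), 1--24.

\bibitem{BS} S. Bergman and M. Schiffer, \emph{Kernel functions and conformal mapping}, Compositio Math. \textbf{8} (1951), 205--249.

\bibitem{Forster} O. Forster, \emph{Lectures on Riemann surfaces}, Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem{Jones} P. W. Jones, \emph{Quasiconformal mappings and extendability of functions in Sobolev spaces}, Acta Math. \textbf{147} (1981), 71--88.

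\bibitem{LV} O. Lehto and K. I. Virtanen, \emph{Quasiconformal mappings in the plane}, second edition, Springer, 1973.

\bibitem{NS} S. Nag and D. Sullivan, \emph{Teichm\"uller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle}, Osaka J. Math. \textbf{32} (1995), 1--34.

\bibitem{Pommerenke} Ch. Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, 1992.

\bibitem{Royden} H. L. Royden, \emph{Function theory on compact Riemann surfaces}, J. Analyse Math. \textbf{18} (1967), 295--327.

\bibitem{SS_Plemelj} E. Schippers and W. Staubach, \emph{Plemelj--Sokhotski isomorphism for quasicircles in Riemann surfaces and the Schiffer operator}, arXiv:1811.10715.

\bibitem{SS_long} E. Schippers and W. Staubach, \emph{A scattering theory of harmonic one-forms on Riemann surfaces}, arXiv:2112.00835.

\bibitem{SS_functions} E. Schippers and W. Staubach, \emph{Overfare of harmonic functions on Riemann surfaces}, New York J. Math. \textbf{31} (2025), 321--367.

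\bibitem{SS_forms} E. Schippers and W. Staubach, \emph{Overfare of harmonic one-forms on Riemann surfaces}, New York J. Math. \textbf{30} (2024), 1437--1478.

\bibitem{SS_I} E. Schippers and W. Staubach, \emph{Scattering theory on Riemann surfaces I: Schiffer operators, cohomology, and index theorems}, arXiv:2506.08160.

\bibitem{SS_II} E. Schippers and W. Staubach, \emph{Scattering theory on Riemann surfaces II: the scattering matrix and generalized period mappings}, arXiv:2506.08166.

\bibitem{TT} L. A. Takhtajan and L.-P. Teo, \emph{Weil--Petersson metric on the universal Teichm\"uller space}, Mem. Amer. Math. Soc. \textbf{183} (2006), no. 861.

\end{thebibliography}

\end{document}
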